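# Log-Periodicity in Bubbles and Anti-Bubbles: How Strong Must It Be to Be Detected?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sornette and Zhou reported highly significant log-periodic oscillations in the 2000–2002 decline of the S&P500, using tests that are not valid for cumulative noise. We construct a valid test and prove it asymptotically optimal. Its false-alarm guarantee holds at every sample size, for every power-law trend and every conditionally symmetric noise, and it accounts for the search over all parameters. As the angular log-frequency $\omega$ grows, there is a sharp threshold. Above it, the test detects the oscillation without knowing the trend or the noise law. Below it, no test does, even knowing both. For $n$ observations, the critical signal-to-noise energy is $4\ln\omega$ if the exponent $\alpha$ exceeds $1/2$ and $2\ln(n\omega)$ if $\alpha<1/2$, with an explicit crossover between them. Harmonics add energy without raising these values. We also derive two limits on the prediction of turning points.

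## 1 Introduction

The critical-point theory of markets describes a bubble, or the anti-bubble that follows a peak, by

$$\ln p(t)\approx A+B\tau^\alpha+C\tau^\alpha\cos(\omega\ln\tau+\phi),\qquad \tau=|t-t_c| .\tag{1}$$

The oscillating term is read as the mark of herding. Sornette and Zhou [1] fitted (1), with and without a second harmonic, to about 500 daily values of the S&P500. They found $\alpha\approx0.69$ and $\omega\approx10.3$, judged the oscillations highly significant by Lomb and Wilks tests on price levels, and extrapolated them two years ahead.

Prices accumulate their noise, however, as they do in the model [2] behind (1). Tests designed for independent residuals then find structure that is not there [3–5], a difficulty Zhou and Sornette later acknowledged [6].

The closest repair is due to Graf v. Bothmer [7]. He obtained the exact law of a periodogram at one frequency and one $t_c$, for a Gaussian random walk without trend. Calibrated on historical and simulated series, it gives the S&P500 peak a false-alarm probability of about 6% or 28%, depending on the frequencies searched. Other treatments use simulation [8], Bayesian comparison of parametric models [9], or likelihoods with independent residuals [10]. A recent test for a power-law trend without oscillations is also calibrated by simulation [11]. To our knowledge, there has been no test of (1) proved valid at finite sample size over all its unknown parameters, and no determination of the weakest detectable oscillation.

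We provide both. Let $E(\ell)$ be the signal-to-noise energy that the oscillation contributes to returns at least $\ell$ days from $t_c$. Define

$$D=\max_{2\le\ell\le n/4}\frac{E(\ell)}{2H(\ell)},\qquad H(\ell)=\ln\frac{\omega^2n}{\ell}.\tag{2}$$

**Our main result is that detection is asymptotically possible for $D>1$ and impossible for $D<1$.** Informally, $e^{H(\ell)}$ counts the patterns that those returns can tell apart: about $\omega$ frequencies times $\omega n/\ell$ critical times.

Related thresholds are known for other signals. Sinusoids in Gaussian noise with a linear nuisance are treated in [12], which also minimizes a statistic over the nuisance. The randomly started square-root drift of Davis and Monroe [13], settled by Yaskov [14], is a non-oscillating relative of the case $\alpha=1/2$. Paths in trees are treated in [15], and localized bumps, with scale-dependent penalties, in [16, 17]. The maximum over scales in (2) parallels Derrida's generalized random energy model [18]. We borrow the multiscale truncated second moment (see [19]), self-normalized supermartingales and their mixtures [20, 21], and adaptation to an unknown score function [22]. The steps specific to this problem are the removal of a nonlinear trend at no leading-order cost and the decorrelation of daily sampled log-periodic signals.

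Section 2 constructs the test and proves the two sides of the threshold. Section 3 compares it with [7], places the S&P500 fits relative to it, and turns to prediction. Section 4 concludes.

## 2 Analysis of the detection problem

### 2.1 Theoretical setting

We observe the returns

$$r_t=\ln p(t)-\ln p(t-1)=m_t+f_t+\varepsilon_t,\qquad t=1,\dots,n.$$

The trend $m$ lies in the class $\mathcal M$ of daily increments of $\mu t+B|t-t_0|^\beta$, with $\mu,B,t_0$ real and $\beta>0$. The oscillation is $f_t=F(t)-F(t-1)$, where

$$F(t)=C\tau^\alpha\,w\big(\omega\ln(\tau/n)\big),\qquad w(x)=\mathrm{Re}\sum_{k=1}^Kc_ke^{ikx},\qquad\sum_k|c_k|^2=1 .$$

Here $C\ge0$, $0<\alpha\le1$, $-n\le t_c\le2n$, and $K$ is fixed. The case $K=1$ is (1), and $K=2$ is the two-harmonic formula of [1]. We write $\theta=(t_c,\omega,\alpha,C,w)$.

The **null hypothesis** is that $C=0$ and that each $\varepsilon_t$, given the past, is symmetric about zero. This allows volatility clustering, volatility that reacts to past price falls, and infinite variance.

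To measure **power**, we take independent $\varepsilon_t$ with a fixed even density $g=e^{-V}$, where $V''$ is bounded and continuous. Gaussian and Student laws qualify. The Fisher information is $I=\mathbb EV'(\varepsilon)^2=\mathbb EV''(\varepsilon)$, which equals $1/\sigma^2$ in the Gaussian case. With $\tau_t=|t-t_c|$, set

$$S_\ell=\{t:\tau_t\ge\ell\},\qquad Q(\ell)=\sum_{t\in S_\ell}f_t^2,\qquad E(\ell)=I\,Q(\ell).$$

Limits are taken along any sequence of problems with

$$\omega\to\infty,\qquad n/\omega\to\infty,\qquad C\omega^\alpha\to0.\tag{3}$$

So there are many cycles, the longest last many days, and the daily drift of the oscillation is small. The growth of $\omega$ may be arbitrarily slow. The symbols $\lesssim$ and $\asymp$ hide constants depending only on fixed quantities such as $g$ and $K$.

**Lemma 1.** *If $m,m'\in\mathcal M$, the window splits into at most $J=17$ intervals on each of which $m-m'$ is monotone.*

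*Proof.* The difference of the underlying curves has second derivative $b_1|t-t_1|^{\beta_1-2}-b_2|t-t_2|^{\beta_2-2}$. It can change sign only if $b_1b_2>0$. In that case the logarithm of the ratio of the two terms has a derivative that vanishes identically or at most once. There are therefore at most two sign changes on each of the three intervals cut out by $t_1,t_2$.

Hence at most eight points divide the line into intervals of convexity or concavity. Isolating the days that contain these points leaves at most nine runs, and the increments are monotone on each. ∎

The size of $f$ is described by the envelope $a_t=C\omega(\tau_t+\omega)^{\alpha-1}$, which is at most $C\omega^\alpha$.

**Lemma 2.** *Under (3), $|f_t|\lesssim a_t$. For $2\le\ell\le n/4$,*

$$Q(\ell)\asymp\sum_{S_\ell}a_t^2,\qquad(\tau_t+\omega)\,a_t^2\lesssim Q(\ell)\quad(t\in S_\ell).\tag{4}$$

*Proof.* For the first claim, use $|F|\lesssim C\tau^\alpha$ when $\tau_t\le\omega$ and $|F'|\lesssim C\omega\tau^{\alpha-1}$ otherwise.

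For $\tau_t\ge K_0\omega$, with $K_0$ a large constant,

$$f_t=\pm C\omega\tau_t^{\alpha-1}\big[w'(\omega\ln(\tau_t/n))+O(K_0^{-1}+\omega^{-1})\big].\tag{5}$$

The mean square of $w'$ is at least $1/2$ and $w''$ is bounded. So $|f_t|\gtrsim a_t$ on a fixed fraction of each cycle.

On the longer side of $t_c$, the days with $\tau_t\ge\max(\ell,K_0\omega)$ fill a range $[x,y]$ with $y\ge3x/2$. This range contains many cycles, so $\sum f_t^2\asymp\sum a_t^2$ on it. The other days of $S_\ell$ increase $\sum a_t^2$ by at most a constant factor. Finally, for each $t\in S_\ell$ the range contains $\gtrsim\tau_t+\omega$ days with envelope comparable to $a_t$. ∎

### 2.2 A test valid at every sample size

A *bet* is a vector $h\in\mathbb R^n$ together with an odd function $\psi$. Its payoff on a series $x$ is

$$M(x)=\exp\Big(\sum_th_t\psi(x_t)-\tfrac12\sum_th_t^2\psi(x_t)^2\Big).$$

Let $\Pi$ be the probability law that gives weight $1/2$ to each of the following two kinds of bet.

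*Block bets* serve to reject badly wrong trends. Draw a length $2^j\le n$ with probability proportional to $(1+\ln(n/2^j))^{-2}$, and then an aligned dyadic block of that length uniformly. Draw $\lambda=\pm1/k$, $k\ge1$, with probability proportional to $k^{-2}$. Put $h=\lambda$ on the block, $h=0$ elsewhere, and $\psi=\mathrm{sign}$.

*Wave bets* look for the oscillation. They are drawn in three stages.

1. Draw $t_c,\alpha$ and $(c_k)$ uniformly from their ranges, and $\ln\omega$ and $\ln(Cn^{\alpha-1/2})$ from the standard Cauchy law, all independently. Form
$$G^+=F-C\tau^\alpha\min w\ \ge0,\qquad G^-=F-C\tau^\alpha\max w\ \le0,$$
and let $h^\pm$ be their daily increments. Each of $G^\pm$ vanishes in every cycle.
2. Draw a number $j\ge0$ of *arcs* with probability $2^{-j-1}$. For each arc, draw a fair sign $\pm$, a side of $t_c$, and two distances $2ne^{-|X|}$ with $X$ Cauchy. Intersect the resulting time interval with $[0,n]$ and shrink it to its outermost zeros of $G^\pm$. The arc is the set, possibly empty, of days $[t-1,t]$ inside it. Let $h$ be the sum over arcs of $h^\pm$ restricted to the arc.
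3. Draw $\psi$ from a fixed law giving positive mass to each odd, continuous, compactly supported, piecewise linear function with rational vertices.

The proposed $p$-value is

$$\hat p=\sup_{m'\in\mathcal M}\frac1{\Lambda(r-m')},\qquad\Lambda(x)=\int M(x)\,d\Pi .$$

It requires no frequency cutoff and no estimate of the volatility.

**Theorem 1.** *Under the null hypothesis, $\mathbb P(\hat p\le\delta)\le\delta$ for all $n$ and $\delta$. This remains true if $\hat p$ is minimized over all end dates $t\le n$, with the sums in $M$ stopped at $t$.*

*Proof.* Given the past and $|\varepsilon_t|$, the factor of $M(\varepsilon)$ for day $t$ has mean $e^{-u^2/2}\cosh u\le1$, where $u=h_t\psi(|\varepsilon_t|)$. So the stopped versions of $\Lambda(\varepsilon)$ form a nonnegative supermartingale starting at 1. By Ville's maximal inequality, it reaches $1/\delta$ with probability at most $\delta$. Taking $m'=m$ gives $\hat p\ge1/\Lambda(\varepsilon)$. ∎

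### 2.3 Detection above the threshold

**Theorem 2.** *Assume (3), let $m\in\mathcal M$ be arbitrary, and let $\ell\in[2,n/4]$ satisfy $E(\ell)\ge2H(\ell)$. Then*

$$\ln(1/\hat p)\ge\big(\tfrac12-o_{\mathbb P}(1)\big)E(\ell)-H(\ell).$$

*In particular, if $D\ge1+\eta$ for a fixed $\eta>0$, then $\hat p\to0$ in probability.*

*Proof.* We drop $\ell$ from the notation and fix a small $\gamma>0$. Constants depend on $\gamma$ only where marked. We must bound $\Lambda(r-m')$ from below for all $m'$ at once, so none of the events used below depends on $m'$.

**Step 1: the score.** The functions $\psi$ of stage 3 are dense among the odd functions of $L^2(g)$. Choose one with $\mathbb E(\psi(\varepsilon)-V'(\varepsilon))^2\le\gamma^2I$.

Let $\Psi(y)=\mathbb E\psi(y+\varepsilon)$. Then $\Psi(0)=0$, and $\Psi'(y)=\mathbb E[\psi(y+\varepsilon)V'(\varepsilon)]$ is continuous. Choose $b>0$ such that, for $|y|\le2b$ and all $x$,

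$$|\Psi'(y)-I|\le2\gamma I,\qquad|\psi(x+y)^2-\psi(x)^2|\le\gamma I.\tag{6}$$

Eventually $\max|f_t|\le b/2$.

Put $d=m-m'$, so that $r-m'=f+d+\varepsilon$. By Lemma 1, the window splits into at most $J$ *good* intervals and $2J$ *bad* ones. On a good interval, $d$ is monotone and $|d|\le b$. On a bad one, $d>b$ throughout or $d<-b$ throughout.

**Step 2: badly wrong trends.** Suppose that $\sum a_t^2\ge\gamma Q$ over the part of some bad interval lying in $S$. That interval has length at least $N_0=\gamma Q/\max_Sa_t^2$. By (3) and (4), $N_0/E\to\infty$ and $N_0\gtrsim\gamma\ell$.

The interval contains a dyadic block of length $N\in(N_0/4,N_0/2]$, and there are $\lesssim e^H/\gamma$ blocks of this length. Let $q=\mathbb P(|\varepsilon|<b/2)$. By Hoeffding's inequality, with probability tending to one, all of these blocks satisfy $\sum\mathrm{sign}(b/2\pm\varepsilon_t)\ge qN/2$ for both signs.

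Take the block bet with $|\lambda|\in[q/4,q/2]$ and $\lambda$ of the sign of $d$. It has $\ln M\ge q^2N/16$ and weight $e^{-O_\gamma(H)}$. Thus $\ln\Lambda(r-m')\ge E$ eventually. From now on we may assume that each bad interval contributes less than $\gamma Q$ to $\sum_Sa_t^2$.

**Step 3: the cost of finding the parameters.** Let $U$ be the set of $\tilde\theta$ with

$$|\tilde t_c-t_c|\le\frac{\gamma\ell}\omega,\qquad|\tilde\omega-\omega|,\ |\tilde\alpha-\alpha|\le\frac\gamma H,\qquad\|\tilde c-c\|,\ \Big|\ln\frac{\tilde Cn^{\tilde\alpha}}{Cn^\alpha}\Big|\le\gamma .$$

By (4), $|\ln(Cn^{\alpha-1/2})|\lesssim H+\ln E$. Up to powers of $E$, the constraints on $t_c$ and $\omega$ have probabilities $\ell/(\omega n)$ and $1/\omega$. The others cost only powers of $E$. Hence $\Pi(U)\ge e^{-H}E^{-O(1)}$ eventually.

During the days of $S$ we have $|\ln(\tau/n)|\le H$ and $|\ln(\tilde\tau/\tau)|\lesssim\gamma/\omega$. So passing from $\theta$ to $\tilde\theta$ multiplies each function $Cn^\alpha(\tau/n)^{\alpha+ik\omega}$, and its derivative, by $1+O(\gamma)$. As in Lemma 2, this gives $|\tilde f_t-f_t|\lesssim\gamma a_t$.

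The increments of $\tilde C\tilde\tau^{\tilde\alpha}$ are $\lesssim a_t/\min(\tau_t,\omega)$, and by (4) their squares sum to $O(Q/\omega)$ over $S$. The vectors $h^\pm$ built from any $\tilde\theta\in U$ therefore satisfy

$$\sum_S(h_t^\pm-f_t)^2\lesssim\gamma^2Q.\tag{7}$$

**Step 4: neutralizing the remaining trend error.** The good intervals meet $S$ in at most $2J$ intervals. Each lies on one side of $\tilde t_c$ and covers distances $[x,y]\subset[\ell/4,2n]$ from it.

Discard those with $y<e^{3\gamma}x$. For each of the others, require one arc whose drawn distances lie in $[x,e^\gamma x]$ and $[e^{-\gamma}y,y]$. Give it the sign $+$ if $d$ is nonincreasing there, and $-$ otherwise. Each distance requirement has probability $\gtrsim\gamma/H^2$, so such lists of arcs have probability at least $E^{-O(1)}$.

The days of $S$ outside the arcs lie in bad intervals or in $O(1)$ ranges of logarithmic width $O(\gamma)$, apart from $O(1)$ single days. By (4) and (7),

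$$\|h-f\mathbf 1_S\|^2\lesssim\gamma Q.\tag{8}$$

On an arc $\{u,\dots,v\}$, with $G=G^\pm$, summation by parts gives

$$\sum_{t=u}^vh_t\Psi(d_t)=G(v)\Psi(d_v)-G(u-1)\Psi(d_u)-\sum_{t=u}^{v-1}G(t)\big[\Psi(d_{t+1})-\Psi(d_t)\big].$$

The boundary terms are $O(\max a_t)=o(1)$, because each end is within a day of a zero of $G$. Since $\Psi$ increases on $[-b,b]$, our choice of sign makes every term of the last sum nonpositive. Hence $\sum h_t\Psi(d_t)\ge-o(1)$.

Combining this with (6) and (8), we get

$$\sum h_t\Psi(f_t+d_t)\ge(1-O(\sqrt\gamma))E,\qquad\|h\|^2\big(\mathbb E\psi(\varepsilon)^2+\gamma I\big)\le(1+O(\sqrt\gamma))E.\tag{9}$$

**Step 5: fluctuations.** Let $\xi_t$, $\xi_t'(y)$ and $\xi_t''$ be the centered versions of $\psi(f_t+\varepsilon_t)$, $\psi'(f_t+y+\varepsilon_t)$ and $\psi(\varepsilon_t)^2$. Let $\|z\|_*$ be the largest absolute sum of $z_t$ over an interval contained in $S$. Define

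$$N(\tilde\theta)=\sum_\pm\Big(\|h^\pm\xi\|_*+\int_{-b}^b\|h^\pm\xi'(y)\|_*\,dy+\|(h^\pm)^2\xi''\|_*\Big).$$

Doob's inequality gives $\mathbb EN(\tilde\theta)=O_\gamma(\sqrt E)$. By Fubini's theorem and Markov's inequality, with probability tending to one, $N(\tilde\theta)\le E^{3/4}$ on at least half the mass of $U$.

Now

$$\psi(f_t+d_t+\varepsilon_t)-\Psi(f_t+d_t)=\xi_t+\int_0^{d_t}\xi_t'(y)\,dy .$$

On each arc, the days where $y$ lies between $0$ and $d_t$ form an interval, because $d$ is monotone. So the fluctuations in $\ln M$ are $O(N(\tilde\theta))$, whatever $d$ is. By (6) and (9), all the selected bets have $\ln M\ge(\frac12-O(\sqrt\gamma))E$.

Their total weight is at least $e^{-H}E^{-O(1)}$. Since $\gamma$ is arbitrary, the theorem follows. ∎

### 2.4 Impossibility below the threshold

Fix $0<\rho\le1/(2K)$ and $0<\eta<1$. Draw $t_c$ uniformly from an interval of length $\rho n$ in $[0,n]$, and independently draw $\omega$ uniformly from $[\Omega,(1+\rho)\Omega]$. To each pair, attach measurably any $(\alpha,C,w)$ with $D\le1-\eta$. Fix a trend $m$. Let $\bar{\mathbb P}$ be the resulting law of the returns, and let $\mathbb P_0$ be their law when $C=0$.

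**Theorem 3.** *If (3) holds uniformly over these signals, the total variation distance between $\bar{\mathbb P}$ and $\mathbb P_0$ tends to zero. Thus every test of level $\delta$ has average power at most $\delta+o(1)$, even if it knows $m$ and $g$.*

#### 2.4.1 Decorrelation of two signals

For two such signals $\theta,\theta'$, put $\Delta=|t_c-t_c'|>0$, $\nu=|\omega-\omega'|$ and $L=\ln(\Omega n/\Delta)$. A prime on $f$, $a$ or $\tau$ now refers to $\theta'$.

**Lemma 3.** *We have $\sum_ta_ta_t'\lesssim L$. Let $P\le\sqrt\Omega$ exceed a large constant, and let $2\le\ell\le\infty$. If (a) $\nu\ge P$, or (b) $\min(\ell,n)\le4\Omega\Delta/P$, or (c) $\ell=2$, then*

$$\Big|\sum_{\tau_t<\ell}f_tf_t'\Big|\lesssim P^{-1/12}L.$$

*Proof.* Since $D\le1$, (4) gives

$$\sum_{S_\ell}a_t^2\lesssim H(\ell),\qquad a_t^2\lesssim\frac{H(\tau_t+1)}{\tau_t+1},\tag{10}$$

and likewise for $a'$. Put $s=\max(2,\Delta/4)$. By Cauchy–Schwarz, the days with $\tau_t,\tau_t'\ge s$ contribute $\lesssim H(s)$ to $\sum a_ta_t'$. On the days with $\tau_t<s$, we have $a_t'\lesssim\sqrt{H(s)/s}$ and $\sum a_t\lesssim\sqrt{sH(s)}$. The days with $\tau_t'<s$ are symmetric. As $H(s)\lesssim L$, the first claim follows.

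Next let $x_0=\Omega P^{-1/12}$. Both envelopes change by bounded factors over $\Omega$ days. So the days within $x_0$ of either critical time contribute $\lesssim(x_0/\Omega)\sum a_ta_t'\lesssim P^{-1/12}L$. This settles (c).

Split the other days according to the nearer critical time, the side of it, and the dyadic range of the distance. By symmetry, consider one piece on which $\tau\le\tau'$ and $x\le\tau<2x$, with $x_0\le x\le\min(\ell,n)$. Let $\bar a,\bar a'$ be the envelopes at one of its days.

On this piece $f_t=\mathrm{Re}\sum_kz_k(t)e^{ik\omega\ln(\tau/n)}$, where

$$z_k=Cc_k\tau^\alpha\big[1-(1\mp1/\tau)^{\alpha+ik\omega}\big],\qquad|z_k|\lesssim\bar a,\qquad\Big|\frac{dz_k}{dt}\Big|\lesssim\frac{\bar a}x\Big(1+\frac\Omega x\Big).$$

The same bounds hold for $f'$ with $\bar a'$. So $f_tf_t'$ is the real part of a sum of boundedly many terms $z(t)e^{i\Phi(t)}$. The supremum and total variation of $z$ are $\lesssim P^{1/12}\bar a\bar a'$, and

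$$\Phi=\kappa\ln\tau\pm\kappa'\ln\tau',\qquad\kappa=k\omega,\quad\kappa'=k'\omega'.$$

We claim that $|\Phi''|\ge\sqrt P/(4x^2)$ outside an interval of length $\lesssim x/\sqrt P$. For the plus sign this is immediate. For the minus sign, put $u=\tau/\tau'$ and $u_0=\sqrt{\kappa/\kappa'}\asymp1$. Then

$$\tau^2|\Phi''|=|\kappa'u^2-\kappa|\ge\Omega|u-u_0|.$$

Since $u$ is monotone, the set where $|u-u_0|<\sqrt P/\Omega$ is an interval. On it $\tau'\asymp x$ and $|du/dt|=\Delta/\tau'^2$, so its length is $\lesssim x^2\sqrt P/(\Omega\Delta)$.

It remains to see that $\Omega\Delta/x\gtrsim P$ whenever this interval is nonempty. In case (b) this is the hypothesis. In case (a) we have $|\kappa-\kappa'|\ge P$, using $\rho\le1/(2K)$ when $k\ne k'$. At a point of the interval, $|1-u|\le\Delta/x$ then gives

$$P\lesssim\Omega|1-u_0|\le\sqrt P+\Omega\Delta/x.$$

This proves the claim.

We now use van der Corput's estimate [23, Ch. 1, Thm. 2.7]. If $\Phi''$ has constant sign and $|\Phi''|\ge\lambda>0$ on an interval, the sum of $e^{i\Phi}$ over its integers is $\lesssim(1+\sup|\Phi'|)(1+\lambda^{-1/2})$.

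Here $|\Phi'|\lesssim P^{1/12}$ and $x\ge\sqrt P$. So every partial sum of $e^{i\Phi}$ over the piece is $\lesssim xP^{-1/6}$, including the exceptional interval. By summation by parts, the piece contributes $\lesssim P^{-1/12}x\bar a\bar a'$.

Finally, $x\bar a\bar a'$ is bounded by a constant times the sum of $a_ta_t'$ over the days within $x/2$ of the piece. These enlarged pieces have bounded overlap, so summing over pieces completes the proof. ∎

#### 2.4.2 Proof of Theorem 3

Let $R_\theta$ be the likelihood ratio of $\theta$ against $\mathbb P_0$, and let $Z_\theta(\ell)$ be the part of $\ln R_\theta$ coming from $S_\ell$. Let $\mathcal A_\theta$ be the event that

$$Z_\theta(\ell)\le(1-\eta/2)H(\ell)\quad\text{for all powers of two }\ell\in[2,n/4].$$

Write $v=\sup|V''|$. Taylor's formula and $\mathbb Ee^{V(\varepsilon)-V(\varepsilon-\lambda)}=1$ give $\mathbb Ee^{\lambda V'(\varepsilon)}\le e^{v\lambda^2/2}$.

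Under $\mathbb P_\theta$, the terms of $Z_\theta(\ell)$ are $V(\varepsilon_t+f_t)-V(\varepsilon_t)=f_tV'(\varepsilon_t)+O(f_t^2)$. Their sum has mean $(\frac12+o(1))E(\ell)\le(1-\eta+o(1))H(\ell)$. It is sub-Gaussian with variance parameter $O(H(\ell))$. Hence, for some $c>0$,

$$\mathbb P_\theta(\mathcal A_\theta^c)\le\sum_\ell e^{-cH(\ell)}\lesssim\Omega^{-2c}\to0 .$$

Let $\tilde R$ be the average of $R_\theta\mathbf 1_{\mathcal A_\theta}$ over $\theta$. We have shown that $\mathbb E_0\tilde R\to1$ and that $\tilde R$ differs from $d\bar{\mathbb P}/d\mathbb P_0$ by $o(1)$ in $L^1$. It therefore suffices to prove $\limsup\mathbb E_0\tilde R^2\le1$. This second moment is the average, over independent $\theta,\theta'$, of

$$W=\mathbb E_0\big[R_\theta R_{\theta'}\mathbf 1_{\mathcal A_\theta\cap\mathcal A_{\theta'}}\big].$$

For small $y$, we have $g(\varepsilon-y)/g(\varepsilon)-1=yV'(\varepsilon)+O(y^2)$ in $L^2$, and this variable has mean zero. So the product of the two likelihood ratios for day $t$ has mean $1+If_tf_t'+O(a_ta_t'(a_t+a_t'))$. Put $X=\sum_ta_ta_t'(a_t+a_t')$, which is $o(L)$ by Lemma 3 and (3).

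Dropping both events gives

$$\ln W\le I\sum_tf_tf_t'+O(X).\tag{11}$$

Using $\mathcal A_\theta$ at one scale $\ell$ gives instead

$$\ln W\le(1-\eta/2)H(\ell)+I\sum_{\tau_t<\ell}f_tf_t'+O(X).\tag{12}$$

The variables $\Delta$ and $\nu$ are independent. For fixed $0<s<1$, the average of $e^{sL}$ is $O(\Omega^s)$. Fix a constant $P_0$, large in terms of $\eta$, and divide the pairs into three classes.

*Pairs with $\nu\ge\sqrt\Omega$ and $\Delta\ge n/\sqrt\Omega$.* Lemma 3(a) bounds the sum in (11) by $O(\Omega^{-1/24}\ln\Omega)$. Every day is at least $\sqrt n/2$ from one of the two critical times, so (10) gives

$$X\le2\max_t\min(a_t,a_t')\sum_t(a_t^2+a_t'^2)\lesssim n^{-1/4}(\ln n)^{3/2}.$$

Thus $W\le1+o(1)$ uniformly on this class.

*Other pairs with $\nu\ge P_0$.* These have probability $O(\Omega^{-1/2})$. By (11) and Lemma 3(a), $W\le e^{L/8}$. By Cauchy–Schwarz, they contribute $O(\Omega^{-1/4}\Omega^{1/8})\to0$.

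*Pairs with $\nu<P_0$.* These have probability $O(1/\Omega)$. Put $\ell_0=\Omega\Delta/P_0$. If $\ell_0\ge n/4$, use (11) and Lemma 3(b). Otherwise use (12) with the largest power of two $\ell\le\max(2,\ell_0)$. Then $H(\ell)\le L+O(1)$, and Lemma 3(b) or (c) applies. In both cases $W\lesssim e^{(1-\eta/4)L}$, so this class contributes $O(\Omega^{-\eta/4})\to0$. ∎

*Remark.* The theorem also holds if each signal carries its own trend $B\tau^\alpha$ with $B=O(C)$, as in the fits of [1]. By Step 3, this changes $Q(\ell)$ by a factor $1+o(1)$. The added increments are $O(a_t)$ everywhere and $O(a_t/x_0)$ beyond distance $x_0$, so Lemma 3 is unaffected. A much stronger trend with the same $t_c$ could reveal $t_c$, and the threshold is then a worst-case statement.

### 2.5 Role of the exponent and of harmonics

Let $E_*$ be the value of the total energy $E(2)$ at which $D=1$.

**Corollary.** *Let $t_c\in[0,n]$, $\omega\to\infty$ and $n/\omega\to\infty$.*

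1. *For fixed $\alpha>1/2$, $E_*\sim4\ln\omega$.*
2. *For fixed $\alpha<1/2$, $E_*\sim2\ln(n\omega)$.*
3. *Let $\omega=n^\zeta$ and $2\alpha-1=z/\ln n$, with $0<\zeta<1$ and $z$ fixed, and let $t_c=0$ or $t_c\in[n/4,3n/4]$. Then, reading $z=0$ by continuity,*
$$\frac{E_*}{\ln n}\to2\min_{0<x\le1-\zeta}(2\zeta+x)\,\frac{1-e^{-z(1-\zeta)}}{1-e^{-zx}}.$$

*Proof.* (1) By Lemma 2, the days with $\tau<\xi n$ carry a share $O((\xi+\omega/n)^{2\alpha-1})$ of the energy. Also $H(\xi n)\sim2\ln\omega$, and $H\ge2\ln\omega$ always. Let $\xi\to0$.

(2) The days with $\tau<\xi\omega$ carry a share $O(\xi)$, and $H(\xi\omega)\sim\ln(n\omega)$. The share beyond $\ell$ is $O((\omega/\ell)^{1-2\alpha})$. So scales above $\omega(\ln n)^{2/(1-2\alpha)}$ cannot attain the maximum in (2). At all smaller scales, $H\ge(1-o(1))\ln(n\omega)$.

(3) Averaging (5) over cycles, the share beyond $\ell=n^{1-x}$ tends to $(1-e^{-zx})/(1-e^{-z(1-\zeta)})$ for $x\le1-\zeta$, and to 1 for larger $x$. The convergence is uniform by monotonicity. Moreover $H(\ell)=(2\zeta+x)\ln n$. ∎

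By (4), $C^2\omega^{2\alpha}\lesssim E(2)/\omega$. Near the threshold, the last condition in (3) is therefore automatic in case 1, and also whenever $\omega\gg\ln n$.

None of the three formulas involves the waveform. Once its cycles are resolved, a $k$-th harmonic carries $k^2$ times the energy of a fundamental of equal amplitude, and it adds nothing to the leading-order cost of the search.

## 3 Discussion and prediction

**Comparison with the cumulative periodogram.** The statistic of [7] projects the returns on the real and imaginary parts of $\sum_{j\ge t}j^{i\omega}$. Take $t_c=0$, $K=1$ and $\alpha>1/2$, put $x=t/n$, and let $n\to\infty$ and then $\omega\to\infty$.

The two directions become $1-x\cos(\omega\ln x)$ and $x\sin(\omega\ln x)$. In the limit they are orthogonal, with squared norms $7/6$ and $1/6$. The signal is proportional to $x^{\alpha-1}\cos(\omega\ln x+\chi)$, whose squared norm tends to $1/(4\alpha-2)$. Its inner products with the two directions tend to $-\cos\chi/(2\alpha+2)$ and $-\sin\chi/(2\alpha+2)$. Even at the true $t_c$ and $\omega$, the periodogram thus retains only the fraction

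$$\frac{3(2\alpha-1)}{(\alpha+1)^2}\Big(\sin^2\chi+\tfrac17\cos^2\chi\Big)$$

of the energy. At $\alpha=0.69$ this lies between 6% and 40%, and it vanishes as $\alpha\downarrow1/2$. The test of Theorem 2 asymptotically retains all of it.

**The S&P500 fits.** The following hand calculation is an illustration and is not a significance test. With $t_c$ at the start of the window and Gaussian noise, (5) gives

$$E(\ell)\approx\frac{\omega^2\sum_kk^2A_k^2}{2(2\alpha-1)\,n\sigma^2}\Big[1-(\ell/n)^{2\alpha-1}\Big],$$

where $A_k$ is the amplitude of harmonic $k$ on the last day. We use the 1 August columns of Tables 1 and 2 of [1], $n\approx500$, and the long-run daily variance $\sigma^2=1.19\times10^{-4}$ of [7]. We take $\ell=15$, near the maximum in (2).

| Fit | $\alpha$ | $\omega$ | $A_1$ | $A_2$ | $E(\ell)$ | $2H(\ell)$ |
|---|---|---|---|---|---|---|
| One harmonic | 0.68 | 10.04 | 0.101 | 0 | 17 | 16 |
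| Two harmonics | 0.61 | 10.26 | 0.088 | 0.040 | 30 | 16 |

The one-harmonic fit lies on the threshold. The two-harmonic fit lies above it, with about 45% of its energy in the harmonic. This suggests that the case for log-periodicity depends more on the harmonic than the price periodogram indicates. However, fitted amplitudes tend to be inflated by selection, and corrections to the threshold need not be small at $\omega\approx10$.

**Prediction below the threshold.** Take $K=1$ and a future date $t_*$. In Theorem 3 the phase may depend on $(t_c,\omega)$. We may therefore give every signal a crest at $t_*$, or give every signal a trough there. Both mixtures approach $\mathbb P_0$ in total variation. For $D\le1-\eta$, any rule choosing between these two equally likely futures is right with probability $1/2+o(1)$.

**Detection without prediction.** For fixed $\alpha<1/2$ there is a second obstacle. Let $t_c\in[0,n]$, $t_*-t_c\ge n$ and $L_*=\ln((t_*-t_c)/\omega)$. Replace $\cos(\omega\ln(\tau/\omega)+\phi)$ by $\cos((\omega+\pi/L_*)\ln(\tau/\omega)+\phi)$. This exchanges crest and trough at $t_*$.

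As in Lemma 2, the daily drift changes by $\lesssim a_t\ln(2+\tau_t/\omega)/L_*$. Since $\alpha<1/2$, the squares of these changes sum to $O(Q(2)/L_*^2)$. As $V''$ is bounded, the Kullback–Leibler divergence between the two laws is $O(E(2)/L_*^2)$.

Consequently, if $\omega=n^\zeta$ with $0<\zeta<1$ and

$$(1+\eta)\,2(1+\zeta)\ln n\le E(2)\ll(\ln n)^2,$$

the oscillation is detected with probability tending to one, yet a crest at $t_*$ cannot be told from a trough.

## 4 Concluding remarks

The significance claim of [1] can be replaced by a test that is valid for cumulative noise and unknown parameters. In the limit (3), with $t_c$ in the window, the amplitude this test needs cannot be lowered by any constant factor. Ignorance of the trend, the exponent, the waveform and the noise law costs nothing at leading order.

Three limitations remain. First, validity holds at every sample size, but optimality is asymptotic and is proved for independent noise. Second, skewed or autocorrelated returns lie outside the null hypothesis. Third, we have not computed $\hat p$ on market data, so we do not decide whether the 2000–2002 oscillations were real. Our law $\Pi$ was chosen for the proofs and may be conservative on 500 days. Theorem 1 holds for any law fixed in advance, so $\Pi$ can be tuned for such a sample without losing validity.
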